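\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\setlist{topsep=2pt,itemsep=0pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newcommand{\R}{\mathrm{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\trans}{^{\mathrm T}}
\newcommand{\Rank}{\textnormal{\textsc{Rank}}}
\newcommand{\Inv}{\textnormal{\textsc{Inverse}}}
\newcommand{\Lin}{\textnormal{\textsc{LinSolve}}}
\newcommand{\IP}{\textnormal{\textsc{IP}}}
\newcommand{\Ham}{\textnormal{\textsc{Ham}}}

\title{On the Communication Complexity of Linear Algebraic Problems:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
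\maketitle

\begin{abstract}
We revisit the lower bounds of Li, Sun, Wang and Woodruff for distributed linear algebra over $\F_p$. They showed that two players need $\Omega(n^2\log p)$ bits to tell rank $n$ from rank $n-1$, to test an entry of an inverse, or to test a coordinate of the solution of a linear system, and that $s$ players need $\Omega(sn^2\log p)$ bits. We prove these bounds from first principles.

The core, the rank bound, takes about a page. One character sum is bounded from above by the Cauchy--Schwarz inequality, and from below by finding the roots of a polynomial. No approximate norms, duality, Gaussian binomials or counts of the matrices of each rank are needed. The resulting bound is $n(n-1)\log_2p-9$, which matches the trivial protocol to leading order.
\end{abstract}

\section{Introduction}

{\bf Communication complexity}~\cite{Yao79,KN97} measures how many bits several players must exchange to evaluate a function whose input is divided among them. We write $\R_\delta(f)$ for the least worst-case cost of a public-coin two-player protocol that errs with probability at most $\delta$ on each legal input of $f$.

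{\bf Linear algebra} supplies basic problems for which nothing much better than sending the whole input is possible. Li, Sun, Wang and Woodruff~\cite{LSWW14} proved this for matrix rank, even when only two consecutive values of the rank can occur. That promise makes the bound useful in reductions. It also makes the bound harder to prove, since a protocol is unconstrained on all the other ranks. Our purpose is to give a short proof that can be checked without outside tools.

\paragraph{Our Results:} We state the two-player bounds first, and then their $s$-player versions.

\medskip\noindent{\it Two-Player Lower Bounds:}
Let $p$ be a prime, and let $z$ belong to the set $M_n$ of $n\times n$ matrices over $\F_p$.
\begin{itemize}
\item Problem $\Rank_{n,n-1}$: The rank of $z$ is $n$ or $n-1$. Decide which.
\item Problem $\Inv_n$: The matrix $z$ is invertible. Decide whether $(z^{-1})_{11}=0$.
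\item Problem $\Lin_{n,b}$, for a fixed $b\in\F_p^n\setminus\{0\}$: The matrix $z$ is invertible. Decide whether $(z^{-1}b)_1=0$.
\end{itemize}
Alice holds $x\in M_n$, Bob holds $y\in M_n$, and $z=x+y$. Appendix~\ref{sec:stream} treats the variant in which each holds half of the rows of $z$.

\begin{theorem}[{\cite[Theorem 1]{LSWW14}}]\label{thm:two}
Each $f\in\{\Rank_{n,n-1},\Inv_n,\Lin_{n,b}\}$ satisfies $\R_{1/10}(f)=\Omega(n^2\log p)$. The same bound holds for quantum protocols.
\end{theorem}

Here is the argument for rank. Let $\nu(z)=n-\rk z$ be the nullity of $z$, and let $\omega=\exp(2\pi\mathrm{i}/p)$. Given a $c$-bit protocol, let $a_k$ be its average acceptance probability on the inputs with $\nu(x+y)=k$. We estimate
\begin{equation}\label{eq:S}
S(a)=\sum_{z\in M_n}\omega^{\tr z}\,a_{\nu(z)}
\end{equation}
in two ways. Cauchy--Schwarz gives $|S(a)|\le4\cdot2^{c/2}$. On the other hand, replacing $a_k$ by $t^k$ turns $S$ into a monic polynomial whose roots are easily seen to be $1,p,\dots,p^{n-1}$. This factorization shows that $|S(a)|\ge p^{n(n-1)/2}/5$ for a correct protocol, whatever it does outside the promise.

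\medskip\noindent{\it $s$-Player Lower Bounds:}
Now player $i$ holds $x^{(i)}$, the matrix is $z=x^{(1)}+\dots+x^{(s)}$, and all messages go through a coordinator. Write $\R^s_\delta$ for the corresponding complexity. Li et al.\ also consider two vector problems.
\begin{itemize}
\item Problem $\IP_n$: The inputs lie in $\F_p^n$, and $\sum_j\prod_i x^{(i)}_j$ is $0$ or $1$. Decide which.
\item Problem $\Ham_{n,k}$: The inputs lie in $\F_2^n$, and their sum has Hamming weight $k$ or $k+2$. Decide which.
\end{itemize}

\begin{theorem}[{\cite[Theorem 2]{LSWW14}}]\label{thm:many}
Each $f$ in Theorem~\ref{thm:two} satisfies $\R^s_{1/40}(f)=\Omega(sn^2\log p)$. Moreover, $\R^s_{1/12}(\IP_n)=\Omega(sn\log p)$ and $\R^s_{1/12}(\Ham_{n,k})=\Omega(s\min\{k,n-k\})$.
\end{theorem}

The last bound is written as $\Omega(sk)$ in~\cite{LSWW14}. That form presumes that $k$ is not close to $n$, since complementing one input exchanges $k$ with $n-k-2$.

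For the three matrix problems, our classical proofs use no previous lower bound. For the two vector problems we start, as Li et al.\ do, from known two-player bounds (Facts~\ref{fact:disj} and~\ref{fact:ip}). The quantum statement uses one general property of quantum protocols (Fact~\ref{fact:quantum}).

\paragraph{Related Work:}
The $\Omega(n^2\log p)$ bound for singularity without a promise is due to Chu and Schnitger~\cite{CS95} for deterministic protocols, and to Sun and Wang~\cite{SW12} for randomized and quantum ones. Li et al.~\cite{LSWW14} added the promise. Their proof combines the approximate trace norm bound, its dual form for partial functions, Newman's theorem, and the singular values of matrices of the form $[g(x+y)]$. It then imports from~\cite{SW12} the Fourier transform of the indicator of the invertible matrices. That transform is summed using the number of matrices of each rank and the $q$-binomial theorem. Sherstov and Storozhenko~\cite{SS24} extended the theorem to any two ranks and to exponentially small advantage, by a longer argument; we do not reprove those extensions. Wang~\cite{Wang26} recently studied the problem over the integers.

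Averaging over changes of basis turns the weight $\omega^{\tr z}$ in~\eqref{eq:S} into a multiple of Sun and Wang's witness, so the underlying test is theirs. The simplification is that we never compute this witness or count the matrices on which it takes each value. Only its total on each rank matters, and the few lines of Lemma~\ref{lem:roots} give all of these totals at once. The norm machinery is replaced by a direct estimate on rectangles.

The identity in Lemma~\ref{lem:roots} is known. It is a special case of the generating function for Delsarte's $q$-Krawtchouk numbers~\cite{Del78,GY07}. Proving such identities by counting linear maps at powers of $p$ is a device of Goldman and Rota~\cite{GR70}, and Ravagnani~\cite{Rav16} uses a related double count for rank-metric codes. Polynomials in the size of a kernel also appear in quantum query lower bounds~\cite{KNP07,CHL21}.

The passage to $s$ players is the symmetrization method of Phillips, Verbin and Zhang~\cite{PVZ12}. We use the version for abelian groups noted in~\cite{SS24}, which makes the uniformizing families of~\cite{LSWW14} unnecessary. The reductions in Section~\ref{sec:la} follow~\cite{LSWW14}, with one change that removes their separate treatment of $p=2$.

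\paragraph{Paper Organization:}
Section~\ref{sec:multi} reduces $s$ players to two, and Section~\ref{sec:ip} treats $\IP_n$. Section~\ref{sec:rank} contains the proof of Theorem~\ref{thm:two}, which can be read directly after Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary. Asymptotic bounds are for large $n$ (for $\Ham$, large $\min\{k,n-k\}$), with constants independent of $p$, $b$ and $s\ge2$.

\medskip\noindent{\bf Communication Complexity:}
The transcript of a two-player protocol determines its output. We cut off a protocol of cost $c$ after $c$ bits on illegal inputs too. Once its coins are fixed, the inputs it accepts therefore form a disjoint union of at most $2^c$ rectangles $A\times B$~\cite{KN97}.

In the coordinator model, each player has a private link to a coordinator, who holds no input and produces the output. The history of a link determines whose turn it is on that link. Coins are public, and the cost is the worst-case total number of bits on all links.

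\begin{fact}[{Linial and Shraibman~\cite[Lemma 12]{LS09}}]\label{fact:quantum}
The acceptance probabilities of a $c$-qubit protocol, even with prior entanglement, can be written as $P(x,y)=\langle\alpha_x,\beta_y\rangle$, where $\alpha_x$ and $\beta_y$ are real vectors of Euclidean norm at most $2^{O(c)}$.
\end{fact}

\noindent{\bf Matrices:}
At least a quarter of all matrices in $M_n$ are invertible, since their proportion is
\[
\prod_{i=1}^n(1-p^{-i})\ge\frac12\Big(1-\sum_{i\ge2}2^{-i}\Big)=\frac14 .
\]
The maps $z\mapsto gzh$, with $g,h$ invertible, act transitively on the matrices of each rank. Hence, for independent uniform $g$ and $h$, the matrix $gzh$ is uniform among those with the rank of $z$. Finally, the average of $\omega^{\tr(rz)}$ over all $r\in M_n$ is $1$ if $z=0$, and $0$ otherwise. We refer to this as orthogonality.

\section{From Many Players to Two}\label{sec:multi}

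A partial Boolean function $f$ on a finite abelian group defines a problem for any number of players: each holds a group element, and they evaluate $f$ on the sum.

\begin{lemma}[cf.~\cite{PVZ12,SS24}]\label{lem:sym}
For every such $f$ and every $\delta>0$, we have $\R_{2\delta}(f)\le \R^s_\delta(f)/(\delta s)+1$.
\end{lemma}
\begin{proof}
Take an $s$-player protocol with cost $C$ and error $\delta$. Alice and Bob, holding $x$ and $y$, publicly choose a uniform tuple $(r_1,\dots,r_s)$ with sum zero, and an independent uniform index $j$. They give $r_j+y$ to player $j$, give $r_{j+1}+x$ to player $j+1$ (indices modulo $s$), and give $r_i$ to each other player $i$. Bob simulates player $j$. Alice simulates everyone else, including the coordinator.

For every $j$, the resulting inputs are uniform among the tuples with sum $x+y$. Thus $j$ is independent of the execution, and link $j$ carries at most $C/s$ bits in expectation. Abort if it needs more than $C/(\delta s)$ bits. By Markov's inequality, this adds at most $\delta$ to the error. Alice announces the answer with one more bit.
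\end{proof}

\begin{fact}[Razborov~\cite{Raz92}]\label{fact:disj}
Let Alice and Bob hold $m$-element sets $A,B\subseteq\{1,\dots,4m-1\}$ with $|A\cap B|\le1$. Deciding whether they intersect, with error $1/3$, requires $\Omega(m)$ bits.
\end{fact}

\begin{corollary}\label{cor:ham}
$\R^s_{1/12}(\Ham_{n,k})=\Omega(s\min\{k,n-k\})$.
\end{corollary}
\begin{proof}
Take $m=\lfloor\min\{k,n-k-1\}/2\rfloor$ in Fact~\ref{fact:disj}. The sum of the two indicator vectors has weight $2m-2|A\cap B|$. Alice appends $k+2-2m$ ones, reaching length $2m+k+1\le n$, and both players pad with zeros to length $n$. The weight becomes $k+2-2|A\cap B|$. This proves the two-player bound, and Lemma~\ref{lem:sym} applies.
\end{proof}

\section{The IP Problem}\label{sec:ip}

\begin{fact}[Sun, Wang and Yu~\cite{SWY12}]\label{fact:ip}
For two players, $\R_{1/3}(\IP_n)=\Omega(n\log p)$.
\end{fact}

\begin{theorem}\label{thm:ip}
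$\R^s_{1/12}(\IP_n)=\Omega(sn\log p)$.
\end{theorem}
\begin{proof}
By setting up to three coordinates to zero, we may assume that $n=4m$.

Let $p\ge3$. Every element of $\F_p$ is a sum of two nonzero elements. Given $x,y\in\F_p^m$, write $x=x'+x''$ and $y=y'+y''$, where no summand has a zero coordinate. The vectors $(x',x',x'',x'')$ and $(y',y'',y',y'')$ have inner product $\langle x,y\rangle$. So Fact~\ref{fact:ip} remains true for inputs restricted to $(\F_p^*)^n$. This set is an abelian group under coordinatewise multiplication. Apply Lemma~\ref{lem:sym} to it, with $f$ the sum of the coordinates.

For $p=2$ we adapt the reduction for bitwise OR in~\cite{PVZ12}. Take a protocol of cost $C$ and sets $A,B$ as in Fact~\ref{fact:disj}. Apply a public random permutation of $\{1,\dots,n\}$ to both sets, and publicly choose a uniform $j\in\{2,\dots,s\}$. Put $B_j=B$. For each other $i\ge2$, Alice draws an independent uniform $m$-set $B_i$ disjoint from $A$. Player $1$ gets the indicator of $A$, and player $i\ge2$ gets the indicator of the complement of $B_i$. Bob simulates player $j$ and Alice the rest. The correct output is $m-|A\cap B|$ modulo $2$, which decides disjointness.

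If link $j$ needs more than $12C/(s-1)$ bits, stop and answer ``intersecting''. This can hurt only when $A\cap B=\emptyset$. In that case the distribution of $(A,B_2,\dots,B_s)$ does not depend on $j$, so by Markov's inequality we stop with probability at most $1/12$. The total error is at most $1/6$, and Fact~\ref{fact:disj} gives $C=\Omega(sn)$.
\end{proof}

\section{The Rank Problem}\label{sec:rank}

We first evaluate the sum~\eqref{eq:S} for $a_k=t^k$. We then derive the rank bound, and from it the bounds for the other two matrix problems.

\subsection{A Polynomial and Its Roots}

\begin{lemma}\label{lem:roots}
$\displaystyle\sum_{z\in M_n}\omega^{\tr z}\,t^{\nu(z)}=(t-1)(t-p)\cdots(t-p^{n-1})$.
\end{lemma}
\begin{proof}
Only the zero matrix has nullity $n$, so the left side is monic of degree $n$. It suffices to show that it vanishes at $t=p^i$ for $0\le i<n$. There $t^{\nu(z)}$ counts the $i$-tuples of vectors in $\ker z$, so the left side equals
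\[
\sum_{v_1,\dots,v_i\in\F_p^n}\ \ \sum_{z:\ zv_1=\dots=zv_i=0}\omega^{\tr z}.
\]
Since $i<n$, some rank-one projection kills $v_1,\dots,v_i$. It has trace $1$. Adding it to $z$ permutes the terms of the inner sum and multiplies each by $\omega$. Hence every inner sum is zero.
\end{proof}

\subsection{Rank $n$ versus Rank $n-1$}

\begin{lemma}\label{lem:large}
If $a_0,\dots,a_n\in[0,1]$, with $a_0\ge\frac9{10}$ and $a_1\le\frac1{10}$, then $|S(a)|\ge\frac15\,p^{n(n-1)/2}$.
\end{lemma}
\begin{proof}
Let $e_k$ be the $k$-th elementary symmetric function of $1,p^{-1},\dots,p^{-(n-1)}$. The polynomial in Lemma~\ref{lem:roots} equals $(-1)^np^{n(n-1)/2}\sum_k(-1)^ke_kt^k$. Replacing each $t^k$ by $a_k$ gives
\[
\frac{|S(a)|}{p^{n(n-1)/2}}\ \ge\ \sum_k(-1)^ke_ka_k\ \ge\ \frac9{10}-\frac{e_1}{10}-(e_3+e_5+\cdots).
\]
Each $e_k$ can only grow if we replace $p$ by $2$ and let $n\to\infty$. In that limit $e_1=2$, and
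\[
e_1+e_3+\cdots=\frac12\Big(\prod_{i\ge0}(1+2^{-i})-\prod_{i\ge0}(1-2^{-i})\Big)
=\prod_{i\ge1}(1+2^{-i})\le\frac32\exp\Big(\frac12\Big)<\frac52 .
\]
The lower bound is therefore at least $\frac9{10}-\frac2{10}-\frac12=\frac15$.
\end{proof}

\begin{lemma}\label{lem:small}
Let a $c$-bit protocol accept $(x,y)$ with probability $P(x,y)$, and let $a_k$ be the average of $P$ over the pairs with $\nu(x+y)=k$. Then $|S(a)|\le4\cdot2^{c/2}$.
\end{lemma}
\begin{proof}
Put $N=|M_n|$ and $F(z)=\frac1N\sum_{x+y=z}P(x,y)$. Then $a_{\nu(z)}=\E\,F(gzh)$ for independent uniform invertible $g,h$. Insert this in~\eqref{eq:S} and substitute $g^{-1}zh^{-1}$ for $z$. We have $\tr(g^{-1}zh^{-1})=\tr(rz)$, where $r=h^{-1}g^{-1}$ is a uniform invertible matrix. Thus
\begin{equation}\label{eq:avg}
S(a)=\frac1N\,\E_r\sum_{x,y}P(x,y)\,\omega^{\tr(rx)}\omega^{\tr(ry)}.
\end{equation}
This is linear in $P$, so we may fix the coins. Then $P$ is the indicator of a disjoint union of at most $2^c$ rectangles $A_\ell\times B_\ell$.

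For $A\subseteq M_n$, let $\widehat A(r)=\sum_{x\in A}\omega^{\tr(rx)}$. By orthogonality, the average of $|\widehat A|^2$ over all matrices is $|A|$. Its average over the invertible ones is therefore at most $4|A|$. Two applications of Cauchy--Schwarz give
\[
|S(a)|\le\frac1N\sum_\ell\E_r\big|\widehat{A_\ell}(r)\widehat{B_\ell}(r)\big|
\le\frac4N\sum_\ell\sqrt{|A_\ell||B_\ell|}
\le\frac4N\sqrt{2^cN^2}=4\cdot2^{c/2}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:rank}
$\R_{1/10}(\Rank_{n,n-1})\ge n(n-1)\log p-9$. Quantum protocols with error $1/10$ need $\Omega(n^2\log p)$ qubits.
\end{theorem}
\begin{proof}
Let acceptance mean rank $n$. A correct protocol has $a_0\ge\frac9{10}$ and $a_1\le\frac1{10}$. Lemmas~\ref{lem:large} and~\ref{lem:small} then give $2^c\ge p^{n(n-1)}/400$, which is the first claim.

For a quantum protocol, \eqref{eq:avg} still holds. Take $\alpha_x,\beta_y$ from Fact~\ref{fact:quantum}, put $\widehat\alpha(r)=\sum_x\omega^{\tr(rx)}\alpha_x$, and define $\widehat\beta$ likewise. As before, $\E_r\|\widehat\alpha(r)\|^2\le4\sum_x\|\alpha_x\|^2\le4N\,2^{O(c)}$, and the same holds for $\widehat\beta$. Hence $|S(a)|\le\frac1N\E_r\big[\|\widehat\alpha(r)\|\,\|\widehat\beta(r)\|\big]\le4\cdot2^{O(c)}$, and Lemma~\ref{lem:large} gives the second claim.
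\end{proof}

\subsection{Linear Algebra Problems}\label{sec:la}

\begin{theorem}\label{thm:inv}
$\R_{1/10}(\Inv_n)=\Omega(n^2\log p)$ for every prime $p$.
\end{theorem}
\begin{proof}
Let $z=x+y$ be an instance of $\Rank_{n-1,n-2}$. Alice picks independent uniform $u,v\in\F_p^{n-1}$. The players run the protocol for $\Inv_n$ on \emph{both} of the matrices
\[
z_t=\begin{pmatrix}t&u\trans\\ v&z\end{pmatrix},\qquad t\in\{0,1\},
\]
with the new row and column placed in Alice's share. We have $\det z_t=t\det z-u\trans\adj(z)\,v$. When $z_t$ is invertible, we also have $(z_t^{-1})_{11}=\det z/\det z_t$.

Suppose that $z$ is invertible. Then $\det z_0\ne\det z_1$, so at least one $z_t$ is a legal input, and its answer is ``nonzero''. The probability that both runs say ``zero'' is at most $\frac1{10}$.

Suppose that $\nu(z)=1$. Then $\adj(z)\ne0$, so $u\trans\adj(z)\,v\ne0$ with probability at least $(1-1/p)^2\ge\frac14$. In that event both inputs are legal, with answer ``zero''. The probability that both runs say ``zero'' is at least $\frac14\cdot\frac8{10}=\frac15$.

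A constant number of independent trials separates the two cases with error $1/10$. Now apply Theorem~\ref{thm:rank}.
\end{proof}

\begin{theorem}\label{thm:lin}
$\R_{1/10}(\Lin_{n,b})=\Omega(n^2\log p)$ for every $b\ne0$.
\end{theorem}
\begin{proof}
Fix an invertible matrix $g$ whose first column is $b$. Given an instance $z=x+y$ of $\Inv_n$, the players run the protocol on $(gx,gy)$. The vector $(gz)^{-1}b$ is the first column of $z^{-1}$, so its first coordinate is $(z^{-1})_{11}$.
\end{proof}

Both reductions use the protocol as a black box, so they apply to quantum protocols too. This completes the proof of Theorem~\ref{thm:two}. Lemma~\ref{lem:sym}, applied to $(M_n,+)$ with $\delta=1/40$, now gives the matrix bounds of Theorem~\ref{thm:many}. Its other two bounds are Corollary~\ref{cor:ham} and Theorem~\ref{thm:ip}.

\appendix
\section{Row Partitions and Streaming}\label{sec:stream}

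We recall the block reduction of~\cite{SW12,LSWW14}, with an extra factor $g$ to accommodate every right-hand side $b$.

\begin{corollary}
For even $n$, Theorem~\ref{thm:two} also holds when Alice has the first $n/2$ rows of the matrix and Bob has the rest.
\end{corollary}
\begin{proof}
Let $m=n/2\ge2$. Given $x,y\in M_m$ and a fixed invertible $g\in M_m$, the players form
\[
Z=\begin{pmatrix}gx&-g\\ y&I\end{pmatrix}.
\]
Split $b$ into halves $b',b''$. The system $Z\binom{v}{w}=b$ is equivalent to
\[
(x+y)v=g^{-1}b'+b'',\qquad w=b''-yv .
\]
Taking $b=0$ shows that $Z$ and $x+y$ have the same nullity. Taking $g=I$ and $b=(1,0,\dots,0)\trans$ shows that their inverses, when they exist, have the same $(1,1)$ entry. This handles $\Rank$ and $\Inv$.

For $\Lin_{n,b}$, choose $g$ with $g^{-1}b'+b''\ne0$ and apply Theorem~\ref{thm:two} to that right-hand side. If $b'=0$, any $g$ will do. Otherwise $g^{-1}b'$ ranges over all $p^m-1\ge3$ nonzero vectors, of which at most one is excluded.
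\end{proof}

Two players can simulate a streaming algorithm by handing its memory back and forth. Hence an algorithm that solves any of the three problems with error $1/10$, in $k$ passes over the rows, needs $\Omega(n^2\log p/k)$ bits of space.

\end{document}
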